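# The uniform continuity theorem lies strictly between the fan theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the anti-Specker property of $[0,1]$ does not imply the uniform continuity theorem UCT, that UCT does not imply the fan theorem for monotone $\Pi^0_1$ bars, and that the latter does not imply the fan theorem for all $\Pi^0_1$ bars. These separations hold over intuitionistic set theory with dependent choice and Markov's principle. We also show that the Riemann Permutation Theorem is equivalent to the Cauchyness of partially Cauchy sequences, that it closes the first of the three gaps, and that LLPO implies the $\Pi^0_1$ fan theorem.

## 1. Introduction

### The principles

A *node* is a finite binary sequence. We write $\sqsubseteq$ for "is an initial segment of", $\alpha|n$ for the first $n$ terms of $\alpha\in2^{\mathbb N}$, and $[u]=\{\alpha:u\sqsubseteq\alpha\}$.

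A set $B$ of nodes is a *bar* if $\forall\alpha\,\exists n\;\alpha|n\in B$. A *front* is a finite bar; fronts can be effectively enumerated. A bar $B$ is

- *uniform* if it contains a front;
- *monotone* if it is closed under extension;
- $\Pi^0_1$ if $B=\{u:\forall k\,S(u,k)\}$ with $S$ decidable;
- a *c-bar* if $B=\{u:\forall w\sqsupseteq u\;(w\in D)\}$ with $D$ decidable.

The principles $\mathrm{FAN}$, $\mathrm{FAN}_\Pi$, $\mathrm{FAN}^m_\Pi$, $\mathrm{FAN}_c$ and $\mathrm{FAN}_\Delta$ assert the uniformity of all bars, $\Pi^0_1$ bars, monotone $\Pi^0_1$ bars, c-bars and decidable bars, respectively. UCT says that every pointwise continuous $f:[0,1]\to\mathbb R$ is uniformly continuous. In Bishop's constructive mathematics BISH, which includes dependent choice (DC),

$$\mathrm{FAN}\Rightarrow\mathrm{FAN}_\Pi\Rightarrow\mathrm{FAN}^m_\Pi\Rightarrow\mathrm{UCT}\Rightarrow\mathrm{FAN}_c\Rightarrow\mathrm{FAN}_\Delta. \tag{1}$$

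Constructive reverse mathematics classifies compactness theorems along this chain [6, Ch. 3]. For example, $\mathrm{FAN}_c$ is equivalent to the anti-Specker property of $[0,1]$ [3], and to the uniform continuity of pointwise continuous maps $2^{\mathbb N}\to\mathbb N$ [1]. The principle $\mathrm{FAN}^m_\Pi$ is equivalent to the uniform equicontinuity of equicontinuous sequences [8].

We also consider two consequences of Ishihara's principle BD-N studied by Lubarsky and Diener [14]. A real sequence $(s_n)$ is *partially Cauchy* if $\operatorname{diam}\{s_n,\dots,s_{h(n)}\}\to0$ for every increasing $h$ with $h(n)\ge n$.

- **PC:** every partially Cauchy sequence is Cauchy.
- **RPT:** a real series all of whose rearrangements converge is absolutely convergent.

### Previous results

Berger [2] separated $\mathrm{FAN}_\Delta$ from $\mathrm{FAN}_c$ over a weak base theory. Lubarsky and Diener [15] separated $\mathrm{FAN}_\Delta$, $\mathrm{FAN}_c$, $\mathrm{FAN}_\Pi$ and $\mathrm{FAN}$ over the set theory IZF. To my knowledge, it was not known for any one of the three middle arrows of (1) whether it reverses. Kawai [13] suggests that $\mathrm{FAN}^m_\Pi$ is strictly stronger than UCT, and records its equivalence with $\mathrm{FAN}_\Pi$ as open.

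In [14] it is shown that RPT and PC are unprovable in IZF and do not imply BD-N. That paper asks which implications hold between such principles under countable choice. Normann [16] showed that neither is realized in the extensional model of continuous functionals.

Diener [7] proved that weak König's lemma, which in BISH is equivalent to LLPO, implies UCT; see also [12].

### New results

Let MP be Markov's principle and LPO the limited principle of omniscience.

**Theorem A.** There are Heyting-valued models $M_0,\dots,M_4$ of $\mathrm{IZF+DC+MP}$ as follows.

| Model | Valid | Not valid |
|---|---|---|
| $M_0$ | $\mathrm{FAN}_\Delta$ | $\mathrm{FAN}_c$ |
| $M_1$ | $\mathrm{FAN}_c$ | UCT, RPT |
| $M_2$ | UCT, RPT | $\mathrm{FAN}^m_\Pi$ |
| $M_3$ | $\mathrm{FAN}^m_\Pi$ | $\mathrm{FAN}_\Pi$ |
| $M_4$ | $\mathrm{FAN}_\Pi$, LPO | $\mathrm{FAN}$ |

Hence, if ZF is consistent, no arrow in (1) reverses over $\mathrm{IZF+DC+MP}$.

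Here "not valid" means that the truth value is not $\top$. The models $M_1,M_2,M_3$ give the new separations. The models $M_0,M_4$ give the two known ones in the presence of DC and MP. In particular, BISH cannot derive the uniform continuity theorem for real-valued functions on Cantor space from the one for integer-valued functions.

**Theorem B (BISH).** (a) RPT and PC are equivalent. (b) $\mathrm{FAN}_c+\mathrm{RPT}$ implies UCT.

**Theorem C (BISH).** LLPO implies $\mathrm{FAN}_\Pi$.

By Theorem A, Theorem C raises the conclusion of Diener's theorem by two strict levels, and it cannot be raised to FAN.

### Method

Every topological model satisfies FAN [10], so the technique of [14] cannot prove Theorem A. We build a space with uncountably many integer coordinates, each recording a witness to an existential statement. We then allow only case distinctions that depend on countably many coordinates. Countably many witnesses to barhood can be chosen to cover a set of small measure, which leaves room to perturb the bar.

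For $M_1$ we combine this with Erdős's proof that nonempty clopen subsets of rational Hilbert space are unbounded [9]. Schröder [17] used an argument of that kind in higher-type computability.

## 2. Proofs of Theorems B and C

This section is constructive. Bridges and Diener [5] proved that the following are equivalent in BISH:

- every pointwise continuous map from a compact metric space to a metric space is uniformly continuous;
- every pointwise continuous map $[0,1]\to\mathbb R$ is bounded.

By DC, the continuous map $\alpha\mapsto\frac13\sum_n\alpha(n)(2/3)^n$ sends $2^{\mathbb N}$ onto $[0,1]$. Therefore

$$\mathrm{UCT}\iff\text{every pointwise continuous }f:2^{\mathbb N}\to\mathbb R\text{ is bounded}. \tag{2}$$

### Proof of Theorem B

Replacing the $n$th term by a rational within $2^{-n}$ of it reduces both RPT and PC to the rational case.

**PC implies RPT** (compare [4, 6]). Suppose that every rearrangement of $\sum a_k$ converges, and let $h$ be given. Put $n_0=0$ and $n_{j+1}=h(n_j)+1$. Rearrange each block $[n_j,n_{j+1})$ so that its positive terms come first. Convergence of this rearrangement gives
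$$t_j:=\sum_{n_j\le k<n_{j+1}}|a_k|\to0.$$
If $n$ is in block $j$, then $h(n)<n_{j+2}$, so $\sum_{n\le k\le h(n)}|a_k|\le t_j+t_{j+1}$. The partial sums of $\sum|a_k|$ are thus partially Cauchy, and PC applies.

**RPT implies PC.** Let $(s_n)$ be rational and partially Cauchy, and fix a rational $\varepsilon>0$. Put $I_n=[s_n-\varepsilon,s_n+\varepsilon]$. Let $y_0=s_0$, let $y_{n+1}$ be the point of $I_{n+1}$ nearest to $y_n$, and put $d_n=|y_{n+1}-y_n|$.

Suppose $\delta=\operatorname{diam}\{s_n,\dots,s_p\}\le\varepsilon$. Then $K=I_n\cap\dots\cap I_p$ is an inhabited interval and $\operatorname{dist}(y_n,K)\le\delta$. For $n\le k<p$, the inclusion $K\subseteq I_{k+1}$ gives
$$\operatorname{dist}(y_{k+1},K)=\operatorname{dist}(y_k,K)-d_k.$$
Hence $\sum_{n\le k<p}d_k\le\delta$. It follows that $\sum_{n\le k<h(n)}d_k\to0$ for every $h$.

Put $b_{2k}=d_k$ and $b_{2k+1}=-d_k$. Given a permutation $\sigma$, choose strictly increasing functions $p$ and $h$ with
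$$[0,2n)\subseteq\sigma[0,p(n)),\qquad \sigma[0,p(n+1))\subseteq[0,2h(n)).$$
For $p(n)\le q\le p(n+1)$ we get
$$\Big|\sum_{j<q}b_{\sigma(j)}\Big|\le\sum_{n\le k<h(n)}d_k.$$
So every rearrangement of $\sum b_j$ converges to $0$. By RPT, $\sum d_k$ converges, so $(y_n)$ is Cauchy. Thus $|s_n-s_m|\le3\varepsilon$ for all large $n,m$.

**$\mathrm{FAN}_c+\mathrm{PC}$ implies UCT.** Let $f:2^{\mathbb N}\to\mathbb R$ be pointwise continuous. Choose rationals $q(u)$ within $2^{-|u|}$ of $|f(u000\dots)|$, and put $s_n=\max_{|u|=n}q(u)$. Given $h$ and a rational $\varepsilon>0$, consider the decidable set
$$D=\{u:|q(w)-q(u)|\le\varepsilon\text{ for all }w\sqsupseteq u\text{ with }|w|\le h(|u|)\}.$$
By pointwise continuity, $D$ determines a c-bar. By $\mathrm{FAN}_c$, all sufficiently long nodes lie in $D$. Hence $|s_p-s_n|\le\varepsilon$ whenever $n$ is large and $n\le p\le h(n)$.

By PC, $(s_n)$ is Cauchy and so bounded. Since $|f(\alpha)|=\lim_nq(\alpha|n)$, the function $f$ is bounded. Apply (2). ∎

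### Proof of Theorem C

LLPO says that, of two incompatible $\Sigma^0_1$ statements, one is false. With DC it has three consequences.

1. *Of two $\Pi^0_1$ statements, one implies the other.* Apply LLPO to the two assertions "this one is refuted at a stage at which the other is not yet refuted". So a finite conjunction or disjunction of $\Pi^0_1$ statements is equivalent to one of its members.
2. *For every decidable tree $T$ there is $\beta$ such that $\beta|n\in T$ whenever $T$ has a node of length $n$.* Having chosen $v=\beta|k$, apply LLPO to the assertions, for $e=0,1$, "at some level $T$ contains an extension of $ve$ but none of $v(1-e)$". If the assertion for $e$ is false, put $\beta(k)=1-e$.
3. *Given nodes $(u_j)$ and $w$, there is $\alpha_w$ such that $u_j\sqsubseteq\alpha_w$ if $j$ is least with $w\sqsubseteq u_j$.* For each $k$, apply LLPO to the assertions "this least $j$ exists, $|u_j|>k$, and $u_j(k)=e$".

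Let $B$ be a $\Pi^0_1$ bar. By 1 and countable choice, its closure under extension is $\Pi^0_1$, so we may assume that $B$ is monotone. Again by 1, choose $u_j$ of length $j$ such that $u_j\in B$ implies that all nodes of length $j$ are in $B$. It suffices to find $j$ with $u_j\in B$.

For each $w$, choose $\alpha_w$ as in 3 and $n_w$ with $\alpha_w|n_w\in B$. Call $w$ *seen* if $w\sqsubseteq u_j$ for some $j<n_w$. Let $T$ be the decidable tree of nodes all of whose initial segments are seen. Take $\beta$ as in 2, and $n$ with $\beta|n\in B$.

If $u_n\in T$, then $\beta|n$ is seen. So some $u_j$ extends $\beta|n$ and lies in $B$.

If $u_n\notin T$, some $w\sqsubseteq u_n$ is not seen. The least $j$ with $w\sqsubseteq u_j$ then satisfies $j\ge n_w$. So $u_j$ extends $\alpha_w|n_w$ and lies in $B$. ∎

## 3. The spaces

From now on we work in ZFC. Fix $r\in\{0,1,2,3,4\}$. "Almost all" means all but finitely many, and $\mu$ is the fair-coin measure on $2^{\mathbb N}$.

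A *site* is a pair $(u,t)$ consisting of a node and a natural number. Let $Z$ be the set of functions $a$ from sites to nonnegative rationals with $\|a\|=\sum_sa(s)<\infty$. Give $Z$ the topology of pointwise convergence, **with $\mathbb Q$ discrete**. Define
$$m_a(v)=\begin{cases}\sum_{u\sqsupseteq v}\sum_t a(u,t)&\text{if }r\le2,\\[2pt] \sum_t a(v,t)&\text{if }r\ge3.\end{cases}$$
For each $a\in Z$ we have $m_a(v)\to0$ as $|v|\to\infty$.

### Probes and covers

Let $Y$ be a subspace of some $Z\times\mathbb N^J$. We write the coordinates of $x\in Y$ as $a(x)$ and $x(i)$, for $i\in J$.

For $r\le3$, a *probe* in $Y$ is a convergent sequence $x_l\to x_\infty$ in $Y$, together with its limit, such that
$$\lim_{|v|\to\infty}\ \limsup_{l\to\infty}\ m_{a(x_l)}(v)=0. \tag{3}$$
Condition (3) holds whenever $\|a(x_l)-a(x_\infty)\|\to0$ in the $\ell^1$ norm. In particular, constant sequences are probes. For $r=4$, only constant sequences count as probes.

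A probe is *eventually in* $C$ if $x_\infty\in C$ and $x_l\in C$ for almost all $l$. A set $C$ is *p-open* if every probe with limit in $C$ is eventually in $C$. Open sets are p-open, as are finite intersections of p-open sets and their preimages under projections that forget integer coordinates.

A *cover* of $Y$ is a sequence $(C_n)$ of subsets such that every probe is eventually in some $C_n$. Every cover has union $Y$. If a cover is increasing, each probe lies entirely in some $C_n$.

Given a continuous $\alpha:Y\to2^{\mathbb N}$ and a rational $\varepsilon>0$, the associated *path cover* is
$$C_n=\{x\in Y:m_{a(x)}(\alpha(x)|n)\le\varepsilon\}.$$
It is a cover by (3), since there are only finitely many nodes of each length. Every point lies in $C_n$ for all large $n$. Each $C_n$ is closed, because $\alpha(x)|n$ is locally constant and $m_a(v)>\varepsilon$ is witnessed by finitely many sites.

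The *auxiliary covers* depend on $r$:

| $r$ | Auxiliary covers $(C_n)$ |
|---|---|
| 0 | $C_0$ closed, and $C_n=Y$ for $n\ge1$ |
| 1 | increasing covers by closed sets, with $C_n$ p-open for $n\ge1$ |
| 2 | increasing covers with $C_n$ p-open for $n\ge1$ |
| 3 | all increasing covers |
| 4 | all covers |

The exception at $n=0$ serves only to obtain MP.

### Adding witnesses

We define *indices* in $\omega_1$ stages. Each index $i$ comes with a countable set $J_i$ of indices of earlier stages and a cover $(C^i_n)_n$ of the space $X_{J_i}$ defined next.

A set $J$ of indices is *saturated* if $J_i\subseteq J$ for all $i\in J$. For such $J$ put
$$X_J=\{x\in Z\times\mathbb N^J:\ x|J_i\in C^i_{x(i)}\text{ for all }i\in J\},$$
where restriction always retains $a(x)$. Thus $X_\emptyset=Z$. A *support* is a countable saturated set.

At stage $\xi$, for each support $J$ consisting of earlier indices, introduce the following new indices $i$, all with $J_i=J$:

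- a *path index* for each continuous $\alpha_i:X_J\to2^{\mathbb N}$ and rational $\varepsilon_i>0$, carrying the associated path cover;
- an *auxiliary index* for each auxiliary cover of $X_J$, carrying that cover.

Let $I$ be the set of all indices and put $X=X_I$. Countable unions of supports are supports, and every index belongs to a support. The stages occurring in a support are bounded below $\omega_1$, so every support receives indices of both kinds. For a support $J$, the space $X_J$ is metrizable.

For $x\in X_J$ and a path index $i\in J$, put
$$v_i(x)=\alpha_i(x|J_i)\,|\,x(i),\qquad U(x)=\bigcup_{i\in J\text{ a path index}}[v_i(x)].$$

**Lemma 1.** Let $J\subseteq K$ be saturated.

(a) Every point of $X_J$ extends to a point of $X_K$, and every probe in $X_J$ lifts to a probe in $X_K$.

(b) If $K$ is countable, $x\in X_J$ and $\eta>0$, then $x$ has an extension $y\in X_K$ with $\mu(U(y)\setminus U(x))<\eta$. For $r\le3$ we may also require $y(i)\ge1$ for all $i\in K\setminus J$.

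*Proof.* Assign the new coordinates by recursion on stages. A point can always be extended at $i$, because the sets $C^i_n$ have union $X_{J_i}$.

For a probe, its restriction to $J_i$ is eventually in some $C^i_n$. Give coordinate $i$ the value $n$ at the limit and at almost all terms, and any permitted value at the other terms. This preserves convergence.

For (b), every sufficiently large value is permitted at a path index, and at every index if $r\le3$. Choose values with $\sum2^{-y(i)}<\eta$, the sum being over the new path indices. ∎

## 4. The models

By Lemma 1 we may identify functions on $X_J$, and subsets of $X_J$, with their pullbacks to $X$.

Let $\mathcal N$ consist of the continuous functions $X_J\to\mathbb N$, and let $\mathcal A$ consist of the clopen subsets of the $X_J$, where $J$ ranges over supports. Any countably many of these objects live on a common $X_J$. In particular,
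$$g,g_0,g_1,\ldots\in\mathcal N\ \Longrightarrow\ \big(x\mapsto\langle g(x),g_{g(x)}(x)\rangle\big)\in\mathcal N. \tag{4}$$

A *partition* of $A\in\mathcal A$ is a sequence $(A\cap g^{-1}(n))_n$ with $g\in\mathcal N$. Let $H$ consist of the downward closed families $\mathcal I\subseteq\mathcal A$ that contain $\emptyset$, and that contain $A$ whenever they contain all pieces of some partition of $A$.

Order $H$ by inclusion. Meets are intersections. By (4), $A\in\bigvee_\lambda\mathcal I_\lambda$ exactly when $A$ has a partition each of whose nonempty pieces belongs to some $\mathcal I_\lambda$. This description shows that finite meets distribute over joins. So $H$ is a complete Heyting algebra, with bottom $\{\emptyset\}$. It contains ${\downarrow}A=\{A'\in\mathcal A:A'\subseteq A\}$ for each $A\in\mathcal A$.

Let $M_r$ be the Heyting-valued universe $V^H$. For every complete Heyting algebra this is a model of IZF, with natural numbers given by the canonical name for $\mathbb N$ [11]. Write $A\Vdash\varphi$ when $A$ belongs to the truth value of $\varphi$. Then:

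- $\varphi$ is valid iff $X\Vdash\varphi$, and only $\emptyset$ forces falsehood;
- $A\Vdash\varphi\to\psi$ iff every $A'\subseteq A$ in $\mathcal A$ that forces $\varphi$ forces $\psi$;
- $A\Vdash\forall y\,\varphi(y)$ iff $A\Vdash\varphi(\tau)$ for all names $\tau$;
- $A\Vdash\exists y\,\varphi(y)$ iff there are a partition $(A_n)$ of $A$ and names $\tau_n$ with $A_n\Vdash\varphi(\tau_n)$.

For quantifiers over $\mathbb N$, it suffices to use numerals as names.

**Lemma 2.** $M_r$ satisfies DC.

*Proof.* In the existential clause the $A_n$ are disjoint, so the names can be mixed. Define $\tau$ on $\bigcup_n\operatorname{dom}\tau_n$ by
$$\tau(\sigma)=\bigvee_n\big({\downarrow}A_n\wedge[\![\sigma\in\tau_n]\!]\big).$$
Then $A_n\Vdash\tau=\tau_n$ for each $n$, so $A\Vdash\varphi(\tau)$. Thus every existential statement forced by $A$ has a single witness on $A$.

Suppose $A$ forces $\tau_0\in Y$ and $\forall y\in Y\,\exists y'\in Y\,R(y,y')$. Choose successively names with $A\Vdash\tau_{n+1}\in Y\wedge R(\tau_n,\tau_{n+1})$. The name for $n\mapsto\tau_n$ is the required sequence. ∎

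Suppose $A\Vdash\tau:\mathbb N\to\mathbb N$. For each $k$, some partition of $A$ decides $\tau(k)$. So there is a support $J$ such that $A$ is clopen in $X_J$ and $\tau$ is represented on $A$ by a continuous map $x\mapsto\tau_x$ from $X_J$ to $\mathbb N^{\mathbb N}$. We put $\tau_x=0$ off $A$. Conversely, every such map defines a name. The same applies to rational sequences and to decidable sets of nodes.

Call $\varphi(n,\tau)$ *universal* if it has the form $\forall k\,\theta(n,k,\tau)$, where $\theta$ is a primitive recursive condition that, for fixed $n,k$, inspects a fixed finite set of values of $\tau$. Ground-model sequences are allowed as further parameters. A partition decides those finitely many values, so
$$A\Vdash\varphi(n,\tau)\iff\varphi(n,\tau_x)\text{ holds for all }x\in A. \tag{5}$$

**Lemma 3.** Let $A,\tau$ live on $X_J$, let $\varphi$ be universal, and put
$$C_n=\{x\in X_J:x\notin A\text{ or }\varphi(n,\tau_x)\}.$$

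(a) $A\Vdash\exists n\,\varphi(n,\tau)$ iff there is $g\in\mathcal N$ with $x|J\in C_{g(x)}$ for all $x\in X$.

(b) If $A\Vdash\exists n\,\varphi(n,\tau)$, then $(C_n)$ is a cover.

(c) If $X_J$ has a path cover or auxiliary cover $(C'_n)$ with $C'_n\subseteq C_n$ for all $n$, then $A\Vdash\exists n\,\varphi(n,\tau)$.

*Proof.* Part (a) follows from (5) and the existential clause.

For (b), take $g$ as in (a), continuous on $X_K$ for a support $K\supseteq J$. Lift a given probe to $X_K$. By continuity, $g$ has the same value $n$ at the limit and at almost all terms. So the probe is eventually in $C_n$.

For (c), take $g(x)=x(i)$, where $i$ is an index carrying $(C'_n)$. ∎

**Lemma 4.** $M_r$ satisfies MP.

*Proof.* Suppose $A\Vdash\neg\forall k\,\tau(k)=0$, with $A,\tau$ living on $X_J$. Put $C_0=\{x\in A:\tau_x=0\}$ and $C_n=X_J$ for $n\ge1$. This is an auxiliary cover for every $r$. Let $i$ be an index carrying it.

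The set $\{x\in X:x(i)=0\}$ is contained in $A$ and forces $\forall k\,\tau(k)=0$ by (5). So it is empty. By Lemma 1, every point of $C_0$ extends to a point of this set. Hence $C_0=\emptyset$.

The least $k$ with $\tau_x(k)\ne0$ is therefore a continuous function on $A$. Apply Lemma 3(a). ∎

## 5. The valid principles

**Proposition 5.** $\mathrm{FAN}_\Delta$ is valid for all $r$, $\mathrm{FAN}_c$ for $r\ge1$, and $\mathrm{FAN}^m_\Pi$ for $r\ge3$. For $r=4$, both $\mathrm{FAN}_\Pi$ and LPO are valid.

*Proof.* Suppose $A$ forces that $B$ is a $\Pi^0_1$ bar. Represent its defining decidable set on some $X_J$, and let $B_x$ be the resulting set of nodes at $x$. For each front $F$ put
$$C_F=\{x\in X_J:x\notin A\text{ or }F\subseteq B_x\}.$$

These sets form a cover. To see this, fix a probe. We may assume that its limit lies in the clopen set $A$. For each ground-model $\alpha$ we have $A\Vdash\exists n\;\alpha|n\in B$. By Lemma 3(b), there is $n_\alpha$ such that $\alpha|n_\alpha\in B_{x_l}$ for $l=\infty$ and almost all $l$. By compactness, finitely many of the nodes $\alpha|n_\alpha$ form a front $F$. The probe is eventually in $C_F$.

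*Decidable bars.* Here each $C_F$ is clopen. The first $F$ with $x\in C_F$ is a continuous function of $x$, and Lemma 3(a) applies.

*Monotone bars.* Replacing $B$ by the equal set $\{u:\forall w\sqsupseteq u\;(w\in B)\}$, we may assume that every $B_x$ is monotone. Then
$$C_n=\{x:x\notin A\text{ or all nodes of length }n\text{ lie in }B_x\}$$
is an increasing cover. It is auxiliary for $r\ge3$, and Lemma 3(c) applies.

*c-bars.* Suppose $B$ is determined by the decidable set $D$. For $x\in A$, membership in $C_n$ says that all nodes of length at least $n$ lie in $D_x$. So $C_n$ is closed.

It is also p-open. A probe with limit in $C_n\cap A$ is eventually in some $C_{n'}\cap A$. For almost all $l$, the sets $D_{x_l}$ and $D_{x_\infty}$ agree on the finitely many nodes of length less than $n'$. So the probe is eventually in $C_n$. Probes with limit outside $A$ are trivially eventually in $C_n$. Hence $(C_n)$ is auxiliary for $r\ge1$, and Lemma 3(c) applies.

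*The case $r=4$.* The cover $(C_F)$ is itself auxiliary, which gives $\mathrm{FAN}_\Pi$. For LPO, apply Lemma 3(c) to $C_0=\{x:\tau_x=0\}$ and $C_{n+1}=\{x:\tau_x(n)\ne0\}$. These form a cover because all probes are constant. ∎

**Proposition 6.** $M_2$ satisfies PC, and hence RPT and UCT.

*Proof.* Suppose $A$ forces that $s$ is a partially Cauchy rational sequence, represented on $X_J$. Put
$$o_n(x)=\sup_{k,p\ge n}|s_x(k)-s_x(p)|.$$
We claim that $\sup_{l\le\infty}o_n(x_l)\to0$ as $n\to\infty$, for every probe.

If not, there are a rational $\varepsilon>0$ and an increasing ground-model function $h$ such that, for every $n$, some point $x$ of the probe satisfies
$$\operatorname{diam}\{s_x(n),\dots,s_x(h(n))\}>\varepsilon.$$
But $A\Vdash\exists N\,\forall n\ge N\;\operatorname{diam}\{s(n),\dots,s(h(n))\}\le\varepsilon$. By Lemma 3(b), the corresponding sets form an increasing cover. So a single $N$ works on the whole probe, a contradiction.

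Along any probe, $s_{x_l}\to s_{x_\infty}$ coordinatewise. By the claim, the convergence is uniform. So for each rational $\varepsilon>0$, the increasing sets $\{x:o_n(x)<\varepsilon\}$ are p-open and have union $X_J$. They form an auxiliary cover. Lemma 3(c) gives
$$A\Vdash\exists n\,\forall k,p\ge n\;|s(k)-s(p)|\le\varepsilon.$$
Thus PC is valid. Proposition 5 and Theorem B give RPT and UCT. ∎

## 6. Bars that are not uniform

Let $\dot a$ be the name represented by $x\mapsto a(x)$. Inside the model, "$m_{\dot a}(v)\le\varepsilon$" denotes the universal statement that all finite partial sums are at most $\varepsilon$.

Every element of $2^{\mathbb N}$ in the model is represented by a continuous map on some $X_J$. Applying Lemma 3(c) to its path covers gives
$$X\Vdash\forall\alpha\in2^{\mathbb N}\ \forall\varepsilon\in\mathbb Q_{>0}\ \exists n\ \ m_{\dot a}(\alpha|n)\le\varepsilon. \tag{6}$$

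For a site $s$, let $e_s\in Z$ have value $2$ at $s$ and $0$ elsewhere.

**Lemma 7.** Let $r\in\{0,2,3\}$ and let $J$ be a support. There are $x\in X_J$ and $\gamma\in2^{\mathbb N}$ with the following property. Let $s_l=(u_l,t_l)$ be distinct sites with $u_l\sqsubseteq\gamma$, where $u_l$ is independent of $l$ if $r\ne0$. Then there are $x_l\in X_J$ with $a(x_l)=e_{s_l}$ and $x_l\to x$.

*Proof.* We begin with an observation for $r=3$. For a support $K$, let $Y_K$ consist of the $y\in X_K$ for which $a(y)$ is $0$ or some $e_s$. If $(C_n)$ is an increasing cover of $X_K$ and $a(y)=0$, then for all large $n$ the set $C_n$ contains a neighbourhood of $y$ in $Y_K$.

Otherwise, by metrizability, there are $y_n\in Y_K\setminus C_n$ converging to $y$. Pass to a subsequence along which $a(y_n)$ is always $0$, or its site always has the same node, or its sites have pairwise distinct nodes. In each case (3) holds, because for $r=3$ the number $m_a(v)$ counts only sites with node $v$. This gives a probe that is not eventually in any $C_n$, a contradiction.

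Now, for any of the three values of $r$, put $a(x)=0$ and choose the $x(i)$ by recursion on stages. Take permitted values so large that

- $x(i)\ge1$ and $\sum_{i\in J}2^{-x(i)}<1$;
- if $r=3$ and $i$ is auxiliary, then $C^i_{x(i)}$ contains a neighbourhood of $x|J_i$ in $Y_{J_i}$.

Then $\mu(U(x))<1$, so we can choose $\gamma\notin U(x)$.

Given the $s_l$, put $a(x_l)=e_{s_l}$. These converge to $0$ in $Z$. Recursively, put $x_l(i)=x(i)$ if $x_l|J_i\in C^i_{x(i)}$, and otherwise choose any permitted value. We show by induction on the stage of $i$ that the first case occurs for almost all $l$. The induction hypothesis gives $x_l|J_i\to x|J_i$.

If $i$ is a path index, then $\alpha_i(x_l|J_i)|x(i)=v_i(x)$ for almost all $l$. This node is not an initial segment of $\gamma$, so $m_{a(x_l)}(v_i(x))=0$, as required.

If $i$ is auxiliary, there are three cases.

- For $r=0$, the set $C^i_{x(i)}$ is the whole space.
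- For $r=2$, it is p-open. The sequence $x_l|J_i$ is a probe, since $m_{a(x_l)}(v)=0$ for $|v|>|u_0|$.
- For $r=3$, it contains a neighbourhood of $x|J_i$ in $Y_{J_i}$.

In each case it contains $x_l|J_i$ for almost all $l$. ∎

**Proposition 8.** $\mathrm{FAN}_c$ is not valid in $M_0$, $\mathrm{FAN}^m_\Pi$ is not valid in $M_2$, and $\mathrm{FAN}_\Pi$ is not valid in $M_3$.

*Proof.* For $r=0$ let $B=\{v:\forall u\sqsupseteq v\;\dot a(u,0)\le1\}$. For $r=2,3$ let $B=\{v:m_{\dot a}(v)\le1\}$. By (6), $B$ is respectively a c-bar, a monotone $\Pi^0_1$ bar, or a $\Pi^0_1$ bar.

Suppose $X$ forces that $B$ is uniform. Lemma 3(a) gives a support $J$ and a locally constant assignment of fronts $F(y)\subseteq B_y$, for $y\in X_J$. Take $x,\gamma$ from Lemma 7, and choose $v\in F(x)$ with $v\sqsubseteq\gamma$.

Apply the lemma with $s_l=(\gamma|l,0)$ if $r=0$, and with $s_l=(v,l)$ otherwise. For large $l$ we have $v\in F(x)=F(x_l)$ but $v\notin B_{x_l}$, a contradiction. ∎

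**Proposition 9.** FAN is not valid in $M_4$.

*Proof.* For a path index $i$ and a node $u$, let $E_{i,u}=\{x:v_i(x)=u\}\in\mathcal A$. Define a name $B$ by
$$[\![u\in B]\!]=\bigvee_i{\downarrow}E_{i,u}.$$
Every path in the model is represented by some $\alpha_i$. Partitioning by the value of $v_i$ shows that this path meets $B$. So $B$ is a bar.

Suppose $X$ forces that $B$ is uniform. Then $X$ has a partition $(A_F)$ with $A_F\Vdash F\subseteq B$ for each front $F$. For each $u\in F$, the set $A_F$ is covered by countably many of the $E_{i,u}$.

Let $J$ be a support containing all the countably many indices involved. Then $U(x|J)=2^{\mathbb N}$ for every $x\in X$. But Lemma 1 gives $x\in X$ with $\mu(U(x|J))<1$. ∎

## 7. UCT is not valid in $M_1$

Let $r=1$. We shall show that, within a suitable neighbourhood, arbitrarily much mass can be added along a single branch.

First note that $X_J$ is closed in $Z\times\mathbb N^J$ for every support $J$. Indeed, suppose $x_k\to x$ with $x_k\in X_J$. For each $i$ we have $x_k(i)=x(i)$ for almost all $k$. By induction on stages, $x|J_i\in X_{J_i}$. Since $C^i_{x(i)}$ is closed in $X_{J_i}$, it contains $x|J_i$.

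A *position* in $X_J$ is a pair $(x,w)$, where $x\in X_J$ has all integer coordinates at least $1$, and $w$ is a node with
$$\mu([w]\setminus U(x))>0.$$
Positions restrict to smaller supports. By Lemma 1(b), they also extend to larger supports, with the same $w$.

For positions in $X_J$ and a rational $\delta\ge0$, write $(x,w)\to_\delta(y,w')$ if $w\sqsubseteq w'$ and $a(y)=a(x)+b$, where $b\in Z$ has norm $\delta$ and vanishes outside $\{(u,0):u\sqsubseteq w'\}$. Such steps compose, and their sizes add.

**Lemma 10.** Let $(x,w)$ be a position in $X_J$, let $V$ be a neighbourhood of $x$, and let $\delta>0$ be rational. Then there is a step $(x,w)\to_\delta(y,w')$ with $y\in V$.

*Proof.* Well-order the support so that stages are nondecreasing. Its initial segments are supports. We prove the statement, for all $x,w,V,\delta$, by induction on the initial segment $J$.

**Empty support.** A basic neighbourhood constrains only finitely many sites. Choose $w'\sqsupseteq w$ such that $(w',0)$ is unconstrained, and add $\delta$ at that site.

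**Limit case.** A basic neighbourhood depends only on a proper initial segment $J'$. Take a step in $X_{J'}$ by the induction hypothesis, and extend the resulting position to $X_J$.

**Successor case.** Let $J=J'\cup\{i\}$. Put $x'=x|J'$, $n=x(i)$, and
$$C=\{y\in X_{J'}:y|J_i\in C^i_n\}.$$
For $y\in C$, let $y^+\in X_J$ be its extension with $y^+(i)=n$. Choose a clopen neighbourhood $V'$ of $x'$ such that $y^+\in V$ for all $y\in V'\cap C$.

*Suppose $i$ is a path index.* Put $v=v_i(x)$, and shrink $V'$ so that $\alpha_i(y|J_i)|n=v$ on $V'$. Choose $w_1\sqsupseteq w$ of length at least $n$ with $\mu([w_1]\setminus U(x))>0$. Since $[v]\subseteq U(x)$, we have $[w_1]\cap[v]=\emptyset$.

The induction hypothesis gives $(x',w_1)\to_\delta(y,w')$ with $y\in V'$. No initial segment of $w'$ extends $v$, so
$$m_{a(y)}(v)=m_{a(x)}(v)\le\varepsilon_i.$$
Thus $y\in C$. Also $U(y^+)=U(y)\cup[v]$ and $[v]\cap[w']=\emptyset$. So $(y^+,w')$ is the required position.

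*Suppose $i$ is auxiliary.* Since $n\ge1$, the set $G=V'\cap C$ is closed and p-open. It suffices to find a step $(x',w)\to_\delta(y,w')$ with $y\in G$, because $U(y^+)=U(y)$. Suppose there is none. We follow Erdős's argument.

Enumerate the coordinates of $X_{J'}$, both sites and indices, as $c_0,c_1,\dots$. We construct positions $(x_k,w_k)$ with
$$x_k\in G,\qquad (x',w)\to_{\delta_k}(x_k,w_k),\qquad\delta_k<\delta,$$
and points $y_k\notin G$. Start with $(x_0,w_0)=(x',w)$ and $\delta_0=0$.

At step $k$, let $W_k$ be the open set of points agreeing with $x_k$ at $c_0,\dots,c_k$. Put
$$\eta_k=\frac{\delta-\delta_k}{k+1}.$$
By the induction hypothesis, we can take $k+1$ successive steps of size $\eta_k$ from $(x_k,w_k)$, staying in $W_k$. The last position is reached from $(x',w)$ by a step of size $\delta$, so its point is outside $G$.

Let $y_k$ be the first point of this chain outside $G$, and let $(x_{k+1},w_{k+1})$ be the position just before it. Then
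$$x_{k+1},\,y_k\in W_k,\qquad\|a(y_k)-a(x_{k+1})\|=\eta_k\le\frac{\delta}{k+1}. \tag{7}$$

Every coordinate of $x_k$ is eventually constant. Let $x_\infty$ be the coordinatewise limit. The functions $a(x_k)$ increase pointwise and have norm at most $\|a(x')\|+\delta$. Hence $a(x_\infty)\in Z$ and $\|a(x_\infty)-a(x_k)\|\to0$. Since $X_{J'}$ and $G$ are closed, $x_\infty\in G$.

By (7), $y_k\to x_\infty$ and $\|a(y_k)-a(x_\infty)\|\to0$. So $(y_k)$ is a probe whose limit is in $G$ and whose terms are all outside $G$. This contradicts the p-openness of $G$. ∎

**Proposition 11.** UCT is not valid in $M_1$.

*Proof.* Inside $M_1$, define
$$f(\alpha)=\sum_{k}\dot a(\alpha|k,0).$$
Given $\alpha$ and a rational $\varepsilon>0$, take $n$ from (6). For every $\beta\in[\alpha|n]$, all partial sums of $\sum_{k\ge n}\dot a(\beta|k,0)$ lie in $[0,\varepsilon]$. So the series defining $f$ converges everywhere, and $|f(\beta)-f(\alpha)|\le\varepsilon$ on $[\alpha|n]$. Thus $f:2^{\mathbb N}\to\mathbb R$ is pointwise continuous.

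If UCT were valid, (2) would give
$$X\Vdash\exists N\,\forall w\ \sum_{u\sqsubseteq w}\dot a(u,0)\le N.$$
By Lemma 3(a), there would be a support $J$ and a continuous $g:X_J\to\mathbb N$ with
$$\sum_{u\sqsubseteq w}a(y)(u,0)\le g(y)\quad\text{for all }y\in X_J\text{ and all nodes }w.$$

By Lemma 1(b), there is a position $(x,\langle\rangle)$ in $X_J$. Apply Lemma 10 with $V=\{y:g(y)=g(x)\}$ and $\delta=g(x)+1$. The resulting position $(y,w')$ satisfies
$$\sum_{u\sqsubseteq w'}a(y)(u,0)\ge\delta>g(y),$$
a contradiction. ∎

**Proof of Theorem A.** Each $M_r$ satisfies $\mathrm{IZF+DC+MP}$ by Section 4. Propositions 5 and 6 give the valid principles. Propositions 8, 9 and 11 show that the stated fan principles and UCT are not valid. Finally, RPT is not valid in $M_1$, since together with $\mathrm{FAN}_c$ it would imply UCT by Theorem B. ∎
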